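\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}
\newcommand{\tdtwo}{\operatorname{td}_2}

\begin{document}
\title{Reconstructing graphs with no long ladder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Is every graph on at least three vertices determined by its vertex-deleted subgraphs?
This is the Reconstruction Conjecture of Kelly and Ulam.
We prove it for all sufficiently large graphs that exclude a fixed $2\times k$ grid as a minor.
Thus every minor-closed class that omits some ladder contains only finitely many counterexamples.
No connectivity or degree assumption is needed, and the result survives the addition of boundedly many vertices with arbitrary neighborhoods.
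\end{abstract}
\maketitle

\section{Introduction}

Trees were among the first graphs shown to be reconstructible~\cite{Kelly}.
Here, a \emph{card} of a graph $G$ is an unlabelled graph $G-v$, and the \emph{deck} of $G$ is the multiset of its cards.
The graph $G$ is \emph{reconstructible} if every graph with the same deck is isomorphic to $G$.
The Reconstruction Conjecture of Kelly~\cite{Kelly} and Ulam~\cite{Ulam} asserts that all graphs on at least three vertices have this property.
The proofs for trees and their relatives use a canonical center, with branches hanging from it.
A few extra vertices with arbitrary neighborhoods are enough to destroy this picture.

We prove the conjecture for the large graphs in a family of classes where such vertices may occur at every level of a recursive decomposition.
Write $L_k$ for the $2\times k$ grid, called a \emph{ladder}.

\begin{theorem}\label{thm:main}
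For every integer $k\ge1$ there is an integer $n_0$ such that every graph with at least $n_0$ vertices and no $L_k$ minor is reconstructible.
\end{theorem}

Up to the value of $k$, the hypothesis is preserved by two operations: adding a vertex with an arbitrary neighborhood, and forming all graphs whose blocks are in the class.
Starting from edgeless graphs, these operations generate the classes of bounded $2$-treedepth, and Huynh, Joret, Micek, Seweryn and Wollan~\cite{HJMSW} showed that every class excluding a ladder is contained in one of them.
For instance, Theorem~\ref{thm:main} applies to graphs with no long cycle, to graphs with no large fan minor, and to graphs that become cacti after boundedly many vertices are deleted.

Among graphs of bounded treewidth, it is enough that a positive fraction of the graph has no long ladder.

\begin{theorem}\label{thm:local}
For all integers $k,w,c\ge1$ and every $\alpha>0$ there is an integer $n_0$ with the following property.
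Let $G$ be a graph with $n\ge n_0$ vertices and treewidth at most $w$.
If some set $U$ of at least $\alpha n$ vertices has at most $c$ neighbors and $G[U]$ has no $L_k$ minor, then $G$ is reconstructible.
\end{theorem}

Ladders are planar, so graphs with no $L_k$ minor have bounded treewidth~\cite{RS}.
Hence Theorem~\ref{thm:main} is the case $U=V(G)$ of Theorem~\ref{thm:local}.
Greenwell~\cite{Greenwell} showed that a reconstructible graph with no isolated vertex and at least four edges is also determined by its edge-deleted subgraphs.
This gives the following consequence.

\begin{corollary}
For every $k\ge1$, all but finitely many graphs with no isolated vertex and no $L_k$ minor are edge-reconstructible.
\end{corollary}

These results have two limitations.
They do not settle the conjecture in general, or even for all large graphs of bounded treewidth.
Moreover, the proof uses compactness and gives no explicit value of $n_0$.

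Let us briefly review earlier work; see~\cite{BH,DJKLV} for surveys.
Apart from trees and disconnected graphs, the classes known to be reconstructible include cacti~\cite{GM}, outerplanar graphs~\cite{Giles}, maximal planar graphs~\cite{Lauri} and interval graphs~\cite{HKOS}.
The conjecture holds for graphs with at most $13$ vertices~\cite{McKay}, and it reduces to the $2$-connected case~\cite{Yang}.
The results closest to ours are those of Bondy~\cite{Bondy} and of Greenwell and Hemminger~\cite{GH}, who reconstruct graphs with a cutvertex under additional hypotheses on their branches.
Our graphs may be highly connected, and their cutvertices appear only once certain other vertices have been removed.

Several of our tools are classical.
We use the counting lemmas of Kelly~\cite{Kelly} and Kocay~\cite{Kocay}.
Lemma~\ref{lem:count} is a variant of M\"uller's counting argument~\cite{Muller}, in a form close to the moment arguments in~\cite{GJST}.
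Section~\ref{sec:limbs} builds on the idea of recognizing a damaged branch in a card~\cite{Bondy,GH}.
Passing to colored graphs, as we do in Section~\ref{sec:hubs}, leads to reconstruction up to a permutation group, a setting studied for example in~\cite{Thatte}.

Section~\ref{sec:prelim} collects definitions and standard facts.
In Section~\ref{sec:hubs} we remove a canonical bounded set of vertices from a counterexample and show that small components cover little of what remains.
Sections~\ref{sec:strands} and~\ref{sec:limbs} rule out long chains and deeply nested branches.
In Section~\ref{sec:proof} we show that one of these three structures must be present, which proves Theorem~\ref{thm:local}.

\section{Preliminaries}\label{sec:prelim}

For a vertex set $C$, we write $N(C)$ for the set of vertices outside $C$ with a neighbor in $C$.
A \emph{limb} is a connected vertex set $C$ with $|N(C)|=1$.
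The vertex in $N(C)$ is its \emph{base}, and its \emph{type} is the graph induced by $C\cup N(C)$, rooted at the base.
Two limbs that each contain fewer than half of the vertices of their component are nested or disjoint.

Let $A$ and $B$ be graphs on $n\ge3$ vertices with the same deck.
We use the following standard facts~\cite{BH}.
\begin{itemize}
\item Every graph on fewer than $n$ vertices has equally many induced copies in $A$ and in $B$.
\item The graphs $A$ and $B$ have the same degree sequence. If $A-v\cong B-b$, then the neighbors of $v$ and of $b$ have the same multiset of degrees.
\item Either $A$ and $B$ are both connected, or they have the same components up to isomorphism.
\end{itemize}
The limbs of a connected graph are the components of its cards.
So $A$ and $B$ also have equally many limbs of each order.
For small limbs we can say more.

\begin{lemma}\label{lem:count}
If $A$ and $B$ have the same deck, $n$ is large enough and $t\le n/10$, then $A$ and $B$ have equally many limbs of order $t$ of each type.
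\end{lemma}

\begin{proof}
Fix a type, and consider the pairs $(C,u)$ for which $C\cup\{u\}$, rooted at $u$, induces a copy of it.
Let $d(C,u)=|N(C)\setminus\{u\}|$ and $M=n-t-1$.
Let $e_d$ be the number of pairs with $d(C,u)=d$ in $A$, minus the corresponding number in $B$.
For $i<M$, the sum of $\binom{d(C,u)}{i}$ over all pairs is determined by the induced subgraphs on $t+1+i<n$ vertices.
Hence the polynomial $\sum_{d=0}^M e_dx^d$ is divisible by $(1-x)^M$, and so it equals $e_0(1-x)^M$.
Thus $|e_0|2^M=\sum_d|e_d|\le 2n\binom nt<2^M$, which gives $e_0=0$.
\end{proof}

The \emph{$2$-treedepth} $\tdtwo(G)$ is the least number of colors in a vertex coloring of $G$ such that every connected subgraph without a cutvertex has a uniquely colored vertex.
It is monotone under subgraphs, and every block $B$ has a vertex $z$ with $\tdtwo(B-z)<\tdtwo(B)$.

\begin{theorem}[Huynh, Joret, Micek, Seweryn and Wollan~\cite{HJMSW}]\label{thm:ladder}
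For every $k$ there is an integer $m$ such that every graph with no $L_k$ minor has $2$-treedepth at most $m$.
\end{theorem}

We also need a folklore separator lemma.

\begin{lemma}\label{lem:sep}
Let $G$ have $n$ vertices and treewidth at most $w$, and let $\delta>0$.
There is a set $Y$ of at most $2(w+1)/\delta$ vertices such that every component of $G-Y$ has fewer than $\delta n$ vertices and at most $2w+2$ neighbors.
\end{lemma}

\begin{proof}
Root a tree-decomposition of width at most $w$.
Repeatedly mark a lowest node whose subtree holds at least $\delta n$ remaining vertices, and discard these vertices.
This marks at most $1/\delta$ nodes.
Close the marked set under lowest common ancestors, and let $Y$ be the union of the marked bags.
\end{proof}

From now on, suppose that Theorem~\ref{thm:local} fails for some $k,w,c,\alpha$.
Then there is a sequence of counterexamples $G$ whose order $n$ tends to infinity.
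Each comes with a graph $H\not\cong G$ and a bijection $\pi\colon V(G)\to V(H)$ such that $G-v\cong H-\pi(v)$ for all $v$.
Note that $H$ has treewidth at most $w+1$.

Fix a non-principal ultrafilter on the indices of the sequence.
Every vertex, set or number below stands for a sequence of such objects, and an assertion means that it holds for almost all indices.
Constants such as $\delta$ and $\varepsilon$ do not depend on the index.
A number is \emph{bounded} if it is at most some constant.
It is \emph{macroscopic} if it is at least $\delta n$ for some constant $\delta>0$, and \emph{negligible} otherwise.
We apply these words to sets through their sizes.

Maxima and minima can be taken index by index.
So if every object in a family defined index by index is bounded, or negligible, then so is the largest one.

\section{Hubs and small components}\label{sec:hubs}

A vertex $z$ of a graph $F$ is an \emph{$(s,t)$-hub} if, for every set $S$ of at most $s$ other vertices, the component of $F-S$ containing $z$ has at least $t$ vertices.
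Let $X_F(s,t)$ be the set of $(s,t)$-hubs.
Directly from the definition, for every vertex $v$ we have
\[
X_F(s+1,t)\setminus\{v\}\ \subseteq\ X_{F-v}(s,t)\ \subseteq\ X_F(s,t)\setminus\{v\}.
\]

Fix a constant $\delta>0$ and let $t=\delta n$.
By Lemma~\ref{lem:sep}, the sets $X_G(s,t)$ and $X_H(s,t)$ are bounded when $s\ge2w+4$.
They decrease with $s$, so there is a constant $s\ge 2w+4$ for which neither changes when $s$ is replaced by $s+1$.
For this $s$, write $X=X_G(s,t)$ and $X'=X_H(s,t)$.
The hubs of a card are then exactly the hubs of the graph that are still present.
Summing over all cards gives $|X|=|X'|$, and it follows that $\pi(X)=X'$.

For a bijection $\lambda\colon X\to\{1,\dots,|X|\}$, let $G^\lambda$ be the graph $G-X$ with the following vertex coloring.
The color of $v$ records the labels of its neighbors in $X$, together with the labelled graph $G[X]$.
Define $H^\lambda$ from $X'$ in the same way.
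We call these boundedly many colored graphs the \emph{members}.

Isomorphisms of colored graphs preserve colors, and the \emph{shape} of a colored graph is its underlying uncolored graph.
We write $n$ for the order of the members too, since it differs from the order of $G$ by a bounded amount.
The members have the following properties.
\begin{itemize}
\item No $G^\lambda$ is isomorphic to an $H^{\lambda'}$. Hence every member has a nonzero coefficient in the formal combination of isomorphism types
\[
\mu=\sum_\lambda[G^\lambda]-\sum_\lambda[H^\lambda].
\]
\item The cards of $\mu$ cancel. That is, replacing each $[A]$ by $\sum_v[A-v]$ gives zero.
\item The shapes $G-X$ and $H-X'$ have the same deck.
\item For every member $A$ and vertex $v$ of $A$, there is a member $B\not\cong A$ with $A-v\cong B-b$. Here $b=\pi(v)$ if $A$ comes from $G$, and $b=\pi^{-1}(v)$ if $A$ comes from $H$.
\end{itemize}
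We call $(B,b)$ a \emph{partner} of $(A,v)$.
For a fixed member $A$, distinct vertices $v$ give distinct vertices $b$ of the other shape.

All results in this section and the next two hold for every choice of the constant $\delta$ above.

\begin{lemma}\label{lem:components}
Let $A$ be a member and let $\tau$ be negligible.
The components of $A$ of order at most $\tau$ have negligible union.
\end{lemma}

\begin{proof}
Suppose that their union has macroscopic order $M$.
Then the two shapes are disconnected, so they have the same components.

For a colored graph $F$, let $c_F(B)$ count the induced copies of $F$ in $B$, and extend $c_F$ linearly.
Since the cards of $\mu$ cancel, $c_F(\mu)=0$ whenever $|F|<n$.
A product $c_{F_1}\cdots c_{F_j}$ is a linear combination of functions $c_F$ with $|F|\le\sum_i|F_i|$.
So this product also vanishes on $\mu$ if $\sum_i|F_i|<n$.

Let $F_0$ be the union of the components of $A$ of order greater than $\tau$.
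Consider a member $B\not\cong A$ with $c_{F_0}(B)\ne0$.
The components of $B$ have the same orders as those of $A$, so those of order greater than $\tau$ form a copy of $F_0$.
Let $F_B$ be a largest colored graph that occurs a different number of times as a component of $A$ and of $B$.
Then $|F_B|\le\tau$ and $c_{F_B}(A)\ne c_{F_B}(B)$.

The function $c_{F_0}\prod_B\bigl(c_{F_B}-c_{F_B}(B)\bigr)$ is nonzero on $A$ and zero on every member not isomorphic to $A$.
But $|F_0|+\sum_B|F_B|\le n-M+O(\tau)<n$, so it vanishes on $\mu$, a contradiction.
\end{proof}

\section{Threads and strands}\label{sec:strands}

This section shows that no member contains a macroscopic chain of negligible pieces.
We begin with paths.
A \emph{thread} of a graph is a path that is a component of the subgraph induced by the vertices of degree at most $2$.

\begin{lemma}\label{lem:thread}
Every thread of a member is negligible.
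\end{lemma}

\begin{proof}
Suppose that a member $A$ has a macroscopic thread, with color sequence $\omega=\omega_1\cdots\omega_\ell$.
Call $j$ \emph{generic} if $3\le j\le \ell-2$ and no member has a thread of order $j-1$ or $\ell-j$.

Delete the $j$th vertex of the thread for a generic $j$, and let $(B,b)$ be a partner.
The vertex $b$ has two neighbors, both of degree $1$ in the card.
Neither of the two remaining parts of the thread is a thread of $B$, so $b$ joins an end of one part to an end of the other.
Thus $B$ is obtained from $A$ by replacing $\omega$ with a word
\[
\omega'=(\omega_1\cdots\omega_{j-1})^{\pm}\ \gamma\ (\omega_{j+1}\cdots\omega_\ell)^{\pm},
\]
where $\gamma$ is a color and a minus sign denotes reversal.
A part can be reversed only if the corresponding end of the original thread has degree $1$.

The members have boundedly many threads of order $\ell$.
So there are boundedly many possibilities for the data consisting of $\omega'$, $\gamma$ and the two signs.
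For any constant $K$ we can choose a macroscopic $h\le\ell/(2K)$ such that $h,2h,\dots,Kh$ are all generic, because only boundedly many macroscopic orders must be avoided.
If $K$ is large enough, Schur's theorem, in its version with distinct summands, gives three distinct generic values $x$, $y$, $x+y$ with the same data.

If both signs are positive, then any two of these values show that $\omega'=\omega$.

Suppose that only the second part is reversed, and name the three values $j<j'<j''$.
We have $\omega_{j+i}=\omega'_{\ell+1-i}=\omega_{j'+i}$ for $1\le i\le\ell-j'$.
So $\omega$ has period $j'-j$ after position $j$, and the same holds for $\omega'$.
The two words agree before position $j''$, so $\omega'=\omega$.
The case where only the first part is reversed is symmetric.

Finally, suppose that both parts are reversed.
Then the thread is a component of $A$.
Put $\omega_0=\gamma$ and read indices modulo $\ell+1$.
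For each of our three values $j$, the reversal of $\omega'$ is $\omega_{j+1}\cdots\omega_{j+\ell}$.
Comparing $j=x$ with $j=x+y$ gives $\omega_{x+i}=\omega_{x+y+i}$ for $1\le i\le \ell$, and counting letters gives the same for $i=0$.
So the cyclic word has period $y$.
Taking $j=y$ shows that the reversal of $\omega'$ is $\omega$.

In every case $B\cong A$, a contradiction.
\end{proof}

A \emph{strand} is a connected vertex set $S$ with exactly two neighbors, taken in an order $p,q$ and called its \emph{ends}.
A \emph{joint} is a vertex of $S$ that lies on every $p$--$q$ path through $S$.
List the joints in order as $a_1,\dots,a_r$, and put $a_0=p$.

The \emph{cell} of $a_i$ consists of $a_i$ and those components of $S\setminus\{a_1,\dots,a_r\}$ that are adjacent to $a_i$ but not to $a_{i-1}$.
The remaining vertices of $S$ form an initial cell.
The cell of a joint is connected, and it has more than one vertex only if the joint has degree at least $3$.
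For $j\ge i+2$, the component of $S\setminus\{a_i,a_j\}$ containing $a_{i+1}$ is again a strand, called an \emph{interval} of $S$.

The strand $S$ is \emph{diffuse} if it is macroscopic and all its cells are negligible.
It is \emph{bridging} if $p$ and $q$ lie in different components of the graph minus $S$.
These two components are then its \emph{sides}.

\begin{lemma}\label{lem:bridging}
Let $S$ be a bridging strand of a member $A$, with two macroscopic sides.
Then only boundedly many joints of $S$ have degree at least $3$.
\end{lemma}

\begin{proof}
Suppose not.
Let $A_0$ be the component containing $S$, and let $N=|A_0|$.
Let $U_j$ be the limb with base $a_j$ that contains $p$.
After reversing and shortening $S$ if necessary, we may assume that $|U_j|<N/2-2$ for all $j$.

There are unboundedly many indices $i<r$ such that the cell of $a_i$ has more than one vertex and fewer than $|U_1|/2$ vertices.
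For each of them, let $D_i$ be the graph induced by the cell and $a_{i+1}$.
It is connected and is not an $a_i$--$a_{i+1}$ path.
So there is a vertex $v_i\notin\{a_i,a_{i+1}\}$ such that $D_i-v_i$ is connected.
Choose a partner $(B_i,b_i)$ of $(A,v_i)$ and an isomorphism $\varphi_i\colon A-v_i\to B_i-b_i$.
Counting components shows that $b_i$ is neither a cutvertex nor an isolated vertex.

Call $j$ \emph{good for $i$} if $B_i$ has a limb $U'_j$ with base $\varphi_i(a_j)$ such that $U'_j\setminus\{b_i\}=\varphi_i(U_j\setminus\{v_i\})$.

\begin{claim}
There is a constant $C$ such that, for each $i$, all but at most $C$ indices $j$ are good for $i$.
\end{claim}

This is clear if $b_i$ has no neighbor in $\varphi_i(A_0-v_i)$.
Otherwise, the component $B_0$ containing $b_i$ consists of $b_i$ and this image.
Then $A_0$ and $B_0$ have equally many limbs of each order.
Let $I$ be the set of integers between $|U_1|$ and $|U_r|$ that lie outside the range from $|U_i|-2$ to $|U_{i+1}|+2$.
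Limbs of any one order in $I$ are disjoint, so there are boundedly many of them.

Consider a limb $L$ of $A_0-v_i$.
If its base is not in the block containing $v_i$, or if $L$ is not adjacent to $v_i$, then $L$ or $L\cup\{v_i\}$ is a limb of $A_0$.
In the remaining case, one of three things happens:
\begin{itemize}
\item $L$ lies in $D_i$;
\item $|U_i|\le|L|\le|U_{i+1}|$;
\item $L$ contains $a_{i+1}$ and has more than $N/2$ vertices.
\end{itemize}
Each of these gives $|L|\notin I$.
So $A_0-v_i$ has at most boundedly many more limbs with order in $I$ than $A_0$ has.

Now let $L$ be a limb of $B_0$ with order in $I$.
Then $L\setminus\{b_i\}$ is a limb of $B_0-b_i$, unless $b_i\in L$ and the base of $L$ is in the block containing $b_i$.
In that case more than $N/2$ vertices hang from the block at this base, so there is at most one exception.
Comparing the two counts, all but boundedly many limbs of $B_0-b_i$ with order in $I$ come from limbs of $B_0$.
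This proves the claim.

We now apply the pigeonhole principle.
We keep unboundedly many indices $i$, pairwise at least $3$ apart, with the following data in common:
\begin{itemize}
\item the member $B=B_i$;
\item a good index $e$ smaller than all of them, and a good index $f$ larger than all of them;
\item the limb $U'_e$.
\end{itemize}
Next, choose $2C+1$ consecutive indices that have unboundedly many of the retained indices on each side.
One of them, say $g$, is good for unboundedly many retained $i<g$ and for unboundedly many retained $i>g$.

Let $Q$ be the graph induced by $(U_g\setminus U_e)\cup\{a_g\}$, with terminals $a_e$ and $a_g$.
We show that the graphs $Q-v_i$ with $i<g-2$ are pairwise non-isomorphic, as graphs with terminals.
Let $i<i'$.
Count the vertices that separate the terminals and leave at least $|U_{i+2}\setminus U_e|$ vertices in the component of $a_e$.
This count is smaller in $Q-v_i$ than in $Q$, and it is at least as large in $Q-v_{i'}$ as in $Q$.

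If $b_i\notin U'_g\setminus U'_e$, then $Q-v_i$ is isomorphic to the graph induced by $U'_g\setminus U'_e$ and the base of $U'_g$.
There are only boundedly many possibilities for these two limbs of $B$.
Hence $b_i\in U'_g\setminus U'_e$ for some $i<g$.
The same argument between $g$ and $f$ gives an index $i'>g$ with $b_{i'}\in U'_f\setminus U'_g$.

For both $i$ and $i'$, the limb $U'_g$ has order $|U_g|$ and contains $U'_e$.
So it is the same limb for both.
The map that agrees with $\varphi_{i'}$ on $U_g$ and with $\varphi_i$ elsewhere is therefore an isomorphism from $A$ to $B$, a contradiction.
\end{proof}

A \emph{deep sequence} is an infinite sequence of limbs $U_1\supset U_2\supset\cdots$ such that every difference $U_i\setminus U_{i+1}$ is macroscopic.

\begin{corollary}\label{cor:bridging}
The following hold in every member.
\begin{enumerate}
\item A bridging strand with macroscopic sides has negligibly many joints.
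\item No bridging strand is diffuse.
\item In a deep sequence, for every $\varepsilon>0$ some limb has fewer than $\varepsilon n$ vertices.
\end{enumerate}
\end{corollary}

\begin{proof}
Consecutive joints of degree $2$ in a bridging strand lie in a common thread.
So (1) follows from Lemmas~\ref{lem:thread} and~\ref{lem:bridging}.

For (2), pass to an interval in the middle of the strand, so that both sides are macroscopic.
This interval has negligibly many cells, and only boundedly many of them have more than one vertex.
So it is negligible.

For (3), suppose that all the limbs have at least $\varepsilon n$ vertices.
The bases of $U_3$ and $U_r$ are the ends of a bridging strand whose sides contain $U_1\setminus U_2$ and $U_r$.
By Lemma~\ref{lem:bridging}, its number of joints of degree at least $3$ has a bound that does not depend on $r$.
By Lemma~\ref{lem:thread}, however, there is such a joint among those from the base of $U_i$ to the base of $U_{i+1}$, for each $i$ with $4\le i\le r-2$.
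This is impossible for large $r$.
\end{proof}

It remains to treat strands that lie on cycles.
We encode a strand by a word.
The \emph{position} of a joint is the number of vertices in the preceding cells.
At the position of $a_i$, for $i<r$, the \emph{word} of the strand has the isomorphism type of the colored graph induced by the cell of $a_i$ and $a_{i+1}$, with these two joints marked.
All other positions are blank.
Distances along a strand are measured by positions.

\begin{observation}\label{obs:interval}
Let $S$ be a diffuse strand and let $J$ be a macroscopic strand.
Suppose that $J$ meets a cell of $S$ at distance at least $2|J|$ from both ends.
Then $J$ is an interval of $S$, read in one of the two directions.
\end{observation}

\begin{proof}
The set $J$ contains a joint $a$ near that cell.
If $J$ contains a joint and $N(J)$ misses its cell, then $J$ contains the whole cell.
Since $|N(J)|=2$, it follows that $J$ cannot reach either end of $S$, and $J\cup N(J)\subseteq S$.
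So one vertex of $N(J)$ separates $a$ from $p$ within the strand, and the other separates $a$ from $q$.
Both are joints.
\end{proof}

\begin{lemma}\label{lem:replace}
Let $S$ be a diffuse strand of a member $A$.
Every macroscopic interval in the middle half of $S$ contains a joint $a$ with the following property.
Some member $B$ has a diffuse strand $S'$ with $|S'|=|S|$ whose word differs from the word of $S$, but only at negligible distance from the position of $a$.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:bridging}, $S$ is not bridging.
Let $a$ be a joint in the middle half of $S$, choose a partner $(B,b)$, and identify $B-b$ with $A-a$.
For a joint $x$ at macroscopic distance from $a$, let $D_x$ be the interval between $x$ and $a$.
In $B-b$, the only neighbor of $D_x$ is $x$.
So $b$ has a neighbor in $D_x$, as otherwise $B$ would have a diffuse bridging strand.
This holds on both sides of $a$.

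Call $a$ \emph{$\varepsilon$-tame} if each neighbor of $b$ lies in a cell at distance at most $\varepsilon n$ from $a$, or in a component of $A-a$ with at most $\varepsilon n$ vertices.

\begin{claim}
For every small constant $\varepsilon>0$, all but boundedly many joints in the middle half of $S$ are $\varepsilon$-tame.
\end{claim}

By Lemma~\ref{lem:sep}, the shape of $B$ has a bounded vertex set $Y$ whose removal leaves components of order less than $\varepsilon n/10$.
The set $Y$ does not depend on $a$.

Suppose that $a$ is not $\varepsilon$-tame and that $b\notin Y$.
Let $R$ be the component of $B-Y$ containing $b$.
There are three paths from $b$ to $Y$ with interiors in $R$, chosen as follows.
The first runs inside an interval $D_x$ of order about $\varepsilon n/3$ on one side of $a$.
The second does the same on the other side.
The third starts with a neighbor of $b$ that violates tameness.
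Let $y_1,y_2,y_3\in Y$ be their last vertices.

Let $R'$ be any component of $B-Y$.
If a joint lies in $R\cup R'$ and its cell misses $Y$, then the whole cell lies in $R\cup R'$.
So we can choose joints $x,x'\notin R\cup R'\cup Y$, one on each side of $a$, at distance between $\varepsilon n/2$ and $\varepsilon n$ from $a$.
Apart from $b$, the three paths lie in $D_x$, in $D_{x'}$, and outside both, respectively.
In particular, they share only $b$, and $y_1,y_2,y_3$ lie in different components of $B-\{b,x,x'\}$.

Suppose that another joint gives a vertex $b'\ne b$ with the same triple $(y_1,y_2,y_3)$.
Take for $R'$ the component containing $b'$.
The three paths from $b'$ avoid $x$ and $x'$, and at most one of them contains $b$.
The other two connect two of $y_1,y_2,y_3$ in $B-\{b,x,x'\}$, a contradiction.
Distinct joints give distinct vertices $b$, so at most $|Y|+|Y|^3$ joints are not $\varepsilon$-tame.
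This proves the claim.

The given interval has unboundedly many joints.
Choose in it the joint $a$ that is $\varepsilon$-tame for the least $\varepsilon$.
By the claim, there is a negligible $\tau$, larger than every cell, such that each neighbor of $b$ is within distance $\tau$ of $a$ or lies in a component of $A-a$ of order at most $\tau$.

Let $A_0$ and $B_0$ be the components of $A$ and $B$ containing $a$ and $b$.
All other components of order greater than $\tau$ are common to $A$ and $B$, so $|A_0|=|B_0|$.
Hence $B_0$ is obtained from $A_0$ by replacing $S$ with a diffuse strand $S'$ of the same order.
The vertex $b$ is a joint of $S'$ at the position of $a$, and the two words agree except at negligible distance from this position.

If the words were equal, there would be an isomorphism $A_0\to B_0$ taking $a$ to $b$.
Cancelling $A_0-a\cong B_0-b$ from the common card would show that the other components of $A$ and $B$ agree as well.
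Then $A\cong B$, which is not the case.
\end{proof}

\begin{lemma}\label{lem:diffuse}
No member has a diffuse strand.
\end{lemma}

\begin{proof}
We first prove that the middle of a diffuse strand is periodic.

\begin{claim}
Let $S$ be a diffuse strand of a member, let $M=|S|$, and let $\varepsilon>0$.
Between positions $0.49M$ and $0.51M$, the word of $S$ has a period of length at most $\varepsilon n$.
\end{claim}

Let $J$ be an interval of $S$ that runs from about $0.48M$ to about $0.52M$.
Apply Lemma~\ref{lem:replace} at many joints between $0.55M$ and $0.6M$, at macroscopic distances from one another.
For any constant $K$, we obtain in this way $K$ strands $S_1,\dots,S_K$ in a single member $B$.
We number them in the order of the joints at which they differ from $S$.
Each $S_i$ has an interval $J_i$ that is a copy of $J$, at the same positions.

Suppose that $J_i=J_j$, with the same direction, for some $i<j$.
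Take the interval of $S_j$ that starts where $J_j$ starts and ends midway between the $i$th and $j$th chosen joints.
Its word agrees with that of $S$.
By Observation~\ref{obs:interval}, it is also an interval of $S_i$, at the same positions.
Then $S_i$ and $S$ have the same word, a contradiction.
So the directed strands $J_1,\dots,J_K$ are distinct.

Some vertex of $B$ lies in at least $K|J|/n$ of them.
By Observation~\ref{obs:interval}, these are all intervals of one strand $S_i$.
At least half of them have the same direction, and their starting positions are distinct.
If $K$ is large enough, two of these positions differ by at most $\varepsilon n$.
This difference is a period of the word of $J$, which proves the claim.

Now suppose that $S$ is a diffuse strand of order $M$.
Apply Lemma~\ref{lem:replace} at a joint between $0.499M$ and $0.501M$, obtaining $S'$.
Between positions $0.49M$ and $0.51M$, the words of $S$ and $S'$ have periods $d,d'\le M/1000$, and they agree on the first $d+d'$ positions.
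Two such words agree throughout, by induction on the position.
This contradicts the choice of $S'$.
\end{proof}

\section{Nested limbs}\label{sec:limbs}

The third structure to be excluded is a deep sequence.
We pass repeatedly from a combination of graphs to a combination of their limbs, and show that the number of terms must drop each time.

We consider rooted graphs that are types of limbs.
A \emph{limb} of such a graph is required to contain neither the root nor a neighbor of the root.
A vertex $v$ of a limb $C$ is \emph{admissible} if $C\setminus\{v\}$ is a limb with the same base.
Deleting an admissible vertex from a type gives one of its \emph{admissible cards}.
A type is \emph{deep} if it contains a deep sequence.

Deleting negligibly many admissible vertices, one after another, keeps a type deep.
Indeed, the bases $u_1,u_2,\dots$ of a deep sequence are never deleted.
The limbs with base $u_{2i}$ that contain $u_{2i+1}$ then form a deep sequence in the smaller graph.

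\begin{lemma}\label{lem:deep}
No member has a deep sequence.
\end{lemma}

\begin{proof}
Suppose that some member has one.
By Corollary~\ref{cor:bridging}, it has a limb $C_0$ of deep type with $|C_0|\le n/10$, in a component of order greater than $4|C_0|$.
Choose $\theta$ between $2|C_0|+2$ and $3|C_0|$ such that no member has a component of order $\theta+1$.
For the rest of the proof, we only consider limbs of members and their cards that lie in components of order greater than $\theta$.
Deleting a vertex that is not a cutvertex does not change which components qualify.
By Lemma~\ref{lem:count} and the facts preceding it, all members have equally many limbs of each shape of order at most $|C_0|$.

Let $Q$ be the shape of a deep limb of a member, of order at most $|C_0|$.
A \emph{relation on $Q$} is a nonzero formal combination of boundedly many colorings of the rooted graph $Q$ whose admissible cards cancel.

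We describe a reduction that applies to a combination $\nu$ in either of two situations:
\begin{itemize}
\item $\nu=\mu$, and we start with the shape $P$ of $C_0$;
\item $\nu$ is a relation on some $Q$, and we start with the shape $P$ of the second limb of a deep sequence in $Q$.
\end{itemize}
The \emph{terms} of $\nu$ are the colored graphs with a nonzero coefficient.

As long as some admissible card of $P$ is the shape of a limb of a term, replace $P$ by that card.
The limbs of a member with order between half the initial order of $P$ and that initial order are covered by boundedly many nested chains.
By Corollary~\ref{cor:bridging}(1), there are negligibly many of them.
So the process stops after negligibly many steps, and $P$ is still deep.

Call a limb of shape $P$ a \emph{$P$-limb}, and let $t$ be its order.
All terms have the same positive number of $P$-limbs, and the $P$-limbs of a term are pairwise disjoint.
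No limb of a term has the shape of an admissible card of $P$.

\begin{claim}
Let $A$ be a term, and let $v$ be a vertex that is neither a cutvertex nor the root.
If $v$ is in no $P$-limb, then $A-v$ has at least as many $P$-limbs as $A$.
If $v$ is in a $P$-limb $C$, then $A-v$ has fewer.
In the latter case, a limb of $A-v$ has the shape of an admissible card of $P$ if and only if $v$ is admissible in $C$ and the limb is $C\setminus\{v\}$.
\end{claim}

The first assertion is clear.
Let $v\in C$, and let $u$ be the base of $C$.
Consider a limb $L$ of $A-v$, of order $t-1$ or $t$, that is not a limb of $A$.
Then $L$ is adjacent to $v$, so it meets $C\cup\{u\}$.

If $u\notin L$, then $L=C\setminus\{v\}$.
Suppose that $u\in L$.
The base of $L$ is not in $C$, for otherwise $L$ would contain the rest of the component, which is too large or contains the root.
So $L=(C\setminus\{v\})\cup\{u\}$, and the base of $L$ has a single neighbor in $L$.

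If this $L$ had shape $P$, then $u$ would have a single neighbor in $C$, and $v$ would be admissible.
Then $C\setminus\{v\}$ would be a limb inside $L$.
So every $P$-limb would contain a limb shaped like an admissible card of $P$, contrary to the choice of $P$.
This proves the claim.

The \emph{remainder} of a $P$-limb $C$ of a term $A$ is the colored graph $A-C$, with the base of $C$ marked.
For a remainder $\rho$ and a coloring $L$ of $P$, write $\rho+L$ for the graph obtained by attaching $L$ at the marked vertex.
For each remainder $\rho$ that occurs, define
\[
\nu_\rho=\sum_A\nu(A)\sum_C[\text{colored type of }C],
\]
where $C$ ranges over the $P$-limbs of $A$ whose remainder is isomorphic to $\rho$.

Counting colored $P$-limbs shows that $\rho+L\cong\rho+L'$ implies $L\cong L'$.
So $\nu_\rho$ is nonzero and has at most as many terms as $\nu$.
Equality holds only if every term of $\nu$ has the form $\rho+L$.

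By the claim, a card shows whether it was obtained by deleting an admissible vertex of a $P$-limb.
If so, it determines both the remainder and the admissible card of that limb.
Hence the admissible cards of $\nu_\rho$ cancel, and $\nu_\rho$ is a relation on $P$.

Applying this to $\mu$ shows that relations exist.
Let $\nu$ be a relation with as few terms as possible, say on $Q$.
It has at least two terms, because $Q$ has an admissible vertex.
Apply the reduction to $\nu$.
By minimality, for every remainder $\rho$ that occurs, every term has the form $\rho+L$.

Suppose first that the terms have at least two $P$-limbs.
Let $A$ and $A'$ be distinct terms, and let $C$ be any $P$-limb of $A$.
The multiset of colored $P$-limbs of $A'$ is obtained from that of $A$ by replacing the type of $C$ with a different type.
Since $C$ is arbitrary, all $P$-limbs of $A$ have the same colored type, and those of $A'$ do not.
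Exchanging the roles of $A$ and $A'$ gives a contradiction.

Thus each term has exactly one $P$-limb, and $\nu=\sum_L\nu_\rho(L)\,[\rho+L]$ for a single remainder $\rho$.
Let $V_0$ be the set of vertices of $\rho$ that are admissible in $\rho+L$; it does not depend on $L$.

We check that $V_0$ is nonempty.
The graph obtained from $\rho$ by deleting the root is connected.
In it, take a shortest path from the marked vertex to a neighbor of the root.
This path is not the whole graph, since $\rho$ is macroscopic and threads are negligible by Lemma~\ref{lem:thread}.
So a spanning tree containing the path has a leaf outside it, and this leaf is in $V_0$.

By the claim, the admissible cards that have a $P$-limb are those obtained by deleting a vertex of $V_0$.
Therefore
\[
\sum_L\nu_\rho(L)\sum_{v\in V_0}[(\rho-v)+L]=0 .
\]
Adding up the coefficients gives $\sum_L\nu_\rho(L)=0$.
Now fix a term $L_0$ of $\nu_\rho$ and count the limbs of colored type $L_0$ in this identity.
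Apart from $L$ itself, the limbs of order $t$ in $(\rho-v)+L$ do not depend on $L$.
We obtain $|V_0|\,\nu_\rho(L_0)=0$, a contradiction.
\end{proof}

\section{Excluding a ladder}\label{sec:proof}

So far we have only removed hubs.
The next lemma extends our conclusions to the removal of an arbitrary bounded set.

\begin{lemma}\label{lem:transfer}
Let $Z\subseteq V(G)$ be bounded.
\begin{enumerate}
\item Every macroscopic union of components of $G-Z$ includes a macroscopic component.
\item The graph $G-Z$ has no diffuse strand.
\item Every macroscopic component $P$ of $G-Z$ contains a macroscopic connected set $P'$, with boundedly many neighbors in $G$, such that every limb of $G[P]$ properly contained in $P'$ is negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be a macroscopic subset of $V(G)\setminus Z$, to be specified below.
Choose a constant $\delta>0$ with $\delta n|Z|\le|M|/2$, and let $X$ be the corresponding set of hubs from Section~\ref{sec:hubs}.
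Each $z\in Z\setminus X$ lies in a component $K_z$ of $G-S_z$ with $|K_z|<\delta n$, for some bounded set $S_z$.
Put
\[
Z'=Z\cup X\cup\bigcup_zS_z
\qquad\text{and}\qquad
K=\bigcup_zK_z.
\]
Then $Z'$ is bounded and $|K|\le|M|/2$.
Every component of $G-Z'$ is contained in $K$ or disjoint from $K$.
In the second case it has no neighbor in $Z\setminus X$.

For (1), let $M$ be the given union, and suppose that all its components are negligible.
Discard those that meet $Z'$ or lie in $K$.
The remaining ones are components of $G-X$ with macroscopic union, contrary to Lemma~\ref{lem:components}.

For (2), let $M$ be a diffuse strand.
The cells that meet $Z'$ cut it into boundedly many intervals.
So some macroscopic interval avoids $K$ and, together with its ends, avoids $Z'$.
It is a diffuse strand of $G-X$, contrary to Lemma~\ref{lem:diffuse}.

For (3), let $M=P$.
By (1) applied to $Z'$, there is a macroscopic component $P_1\subseteq P\setminus K$ of $G-Z'$.
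Every limb of $G[P]$ properly contained in $P_1$ is a limb of $G-X$.
If all these limbs are negligible, take $P'=P_1$.

Otherwise, by Lemma~\ref{lem:deep}, one of them is a macroscopic limb $L$ such that $L\setminus L'$ is negligible for every macroscopic limb $L'\subseteq L$.
Take for $P'$ a smallest limb in $L$ with at least $|L|/2$ vertices.
\end{proof}

We can now finish the argument.
This is the only place where the excluded ladder is used.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
A \emph{piece} is a macroscopic component $P$ of $G-Z$, for some bounded set $Z$.
We say that $P$ has \emph{rank at most $h$} if there is a set $P^\circ\subseteq P$ with the following two properties:
\begin{itemize}
\item $\tdtwo(G[P^\circ])\le h$;
\item every component of $G[P\setminus P^\circ]$ is negligible and has at most one neighbor in $P^\circ$.
\end{itemize}
By Lemma~\ref{lem:transfer}(1) with $Z=N(U)$, the set $U$ contains a piece.
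By Theorem~\ref{thm:ladder}, this piece has bounded rank.
Choose a piece $P$ of least rank $h$, with corresponding sets $Z$ and $P^\circ$.

Let $P'$ be given by Lemma~\ref{lem:transfer}(3).
Let $W$ consist of $N(P')\cap P$ together with two vertices of $P'$.
Then $W$ is bounded, and every limb of $G[P]$ that meets $P'$ and avoids $W$ is negligible.

In the tree of blocks and cutvertices of $G[P]$, let $T$ be a minimal subtree whose blocks cover $W$.
It has boundedly many leaves.
If we delete from $G[P]$ the vertices of the blocks in $T$, the remaining components are limbs that avoid $W$.
For a block $B$ in $T$, let $B^+$ consist of $V(B)$ and those of these limbs whose base is in $B$.
The sets $B^+$ cover $P$.

\textbf{Case 1: every set $B^+\cap P'$ is negligible.}
Remove from $T$ the nodes whose degree is not $2$ and the blocks that meet $W$.
We remove boundedly many nodes, and boundedly many paths remain.
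For one of these paths, the sets $B^+$ along it cover a macroscopic part of $P'$.
Between the first and last cutvertices of this path, they form a macroscopic strand of $G-Z$ that avoids $W$ and meets $P'$.
This strand is therefore contained in $P'$.
Each of its cells lies in one of the sets $B^+$, so it is diffuse.
This contradicts Lemma~\ref{lem:transfer}(2).

\textbf{Case 2: some set $B^+\cap P'$ is macroscopic.}
Choose a vertex $z$ of $B$ with $\tdtwo(B-z)<\tdtwo(B)$.
Let $Z''$ consist of $Z$, $W$, the vertex $z$, and the cutvertices adjacent to $B$ in $T$.
If $V(B)\not\subseteq P^\circ$, then $B$ is contained in a component $D$ of $G[P\setminus P^\circ]$ together with the neighbor of $D$ in $P^\circ$.
In that case, add this neighbor to $Z''$ as well.

The set $Z''$ is bounded, and $(B^+\cap P')\setminus Z''$ is a union of components of $G-Z''$.
By Lemma~\ref{lem:transfer}(1), one of them is a piece $P''$.
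The components of $G[P''\setminus V(B)]$ are negligible, and each has at most one neighbor in $B$.
In particular, $P''$ meets $B$.

If $V(B)\not\subseteq P^\circ$, it follows that $P''\subseteq D$, which is impossible as $D$ is negligible.
So $V(B)\subseteq P^\circ$, and $\tdtwo(B-z)\le h-1$.
The set $P''\cap V(B)$ now shows that $P''$ has rank at most $h-1$, contrary to the choice of $P$.

Both cases are impossible, so the sequence of counterexamples does not exist.
This proves Theorem~\ref{thm:local}, and with it Theorem~\ref{thm:main}.
\end{proof}

\end{document}
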